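\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{op}{Open problem}

\newcommand{\T}{\mathrm{Tr}}
\newcommand{\mrm}{\mathrm}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\vphi}{\varphi}
\newcommand{\corn}[1]{\ulcorner #1\urcorner}
\newcommand{\sth}{\;|\;}
\newcommand{\Sent}{\mathrm{Sent}}
\newcommand{\Num}{\mathrm{Num}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\Base}{\mathrm{Base}}
\newcommand{\Gate}{\mathrm{Gate}}
\newcommand{\Last}{\mathrm{End}}
\newcommand{\Lev}{\mathrm{Lev}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Goal}{\mathrm{Goal}}
\newcommand{\Cyl}{\mathrm{Cyl}}
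\newcommand{\ibase}{\mathsf{base}}
\newcommand{\igate}{\mathsf{gate}}
\newcommand{\iend}{\mathsf{end}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Ts}{\mathbf{T}^{*}}
\newcommand{\Tn}{\mathbf{T}^{\#}}
\newcommand{\Tc}{\mathbf{T}^{c}}
\newcommand{\Vs}{\mathrm{V}^{*}}
\newcommand{\Vn}{\mathrm{V}^{\#}}
\newcommand{\Vc}{\mathrm{V}^{c}}

\title{The Complexity of Revision-Theoretic Validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The revision theory of truth of Gupta and Belnap has two main versions: $\Ts$, based on stable truth, and $\Tn$, based on nearly stable truth. Philip Kremer asked for the complexity of the set of sentences that each of them declares valid in every ground model. We answer both questions, and the answers are far apart. The validities of $\Tn$ are recursively enumerable, and they coincide with those of Gupta and Belnap's third theory $\Tc$. The validities of $\Ts$ form a complete $\Pi^1_2$ set, already in a language with a single binary predicate besides identity and truth. Thus the logic of nearly stable truth is axiomatizable, whereas the logic of stable truth has no axiomatization even in $\omega$-logic.
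\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A semantic theory of truth can be put to two uses. Given an interpretation of the non-semantic vocabulary, a \emph{ground model}, it tells us which sentences containing the truth predicate should be accepted there. By letting the ground model vary, it also delivers a \emph{logic of truth}: the sentences to be accepted whatever the non-semantic facts may be. For Kripke's fixed-point semantics this logic has been studied in detail. Michael Kremer \cite{mkremer88} axiomatized it for the Kleene schemes. Philip Kremer and Urquhart \cite{ku08} axiomatized the valid sentences for supervaluational schemes, and showed that the principal supervaluational consequence relation is not axiomatizable.

The main rival of fixed-point semantics is the revision theory \cite{gupta82,herzberger82,belnap82,gb93}. Here an initial hypothesis about the extension of truth is revised through all the ordinals. Gupta and Belnap extract two principal theories from this process. A sentence is valid in a ground model according to $\Ts$ if it is eventually true in each revision sequence. The theory $\Tn$ is more generous, since it disregards finitely many fluctuations after each limit stage. Let $\Vs$ and $\Vn$ be the sets of sentences that are valid in \emph{every} ground model according to $\Ts$ and $\Tn$. Philip Kremer's survey \cite{kremersep} ends with the following problem.

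\smallskip
\begin{quote}
\textsc{Kremer's question:} What is the complexity of $\Vs$, and what is the complexity of $\Vn$?
\end{quote}
\smallskip

Two neighbouring problems were solved long ago. Burgess \cite{burgess86} proved that, over the standard model of arithmetic, the sentences stably true in all revision sequences form a complete $\Pi^1_2$ set; see \cite{welch01,hllw12} for further work on that model. Kremer \cite{kremer93} and Antonelli \cite{antonelli94,antonelli02} proved that validity in the general theories of circular definitions, $\mathbf{S}^*$ and $\mathbf{S}^\#$, is $\Pi^1_2$-complete. Neither lower bound carries over. The first uses a particular ground model, in which the syntax of the language is definable. The second uses the freedom to choose the circular definition. In Kremer's question the rule of revision is fixed, and the only syntactic resource common to all ground models is a name for each sentence. A sentence can assert that some relations satisfy the axioms of a theory of syntax, but these relations need not have anything to do with the actual sentences in the domain.

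In this paper we answer the question. Call a language \emph{rich} if, besides identity, truth and quotation names, it has a predicate or function symbol of arity at least two, or two unary function symbols. These are exactly the vocabularies whose classical logic is undecidable \cite{bgg97}. We prove:
\begin{itemize}
\item $\Vn$ is recursively enumerable for every language, and $\Sigma^0_1$-complete for every rich one;
\item a sentence outside $\Vn$ fails on a finite cycle of revision, whose length is bounded computably in the sentence;
\item $\Vn$ is also the logic of $\Tc$, the theory of stable truth with maximally consistent hypotheses;
\item $\Vs$ is $\Pi^1_2$-complete for every rich language.
\end{itemize}
So the agreement in complexity between $\mathbf{S}^*$ and $\mathbf{S}^\#$ disappears when we pass from arbitrary definitions to truth.

Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:nearly} treats $\Tn$ and $\Tc$, by replacing quantification over hypotheses with the consistency of finitely many first-order theories. Section \ref{sec:stable} gives the upper bound for $\Ts$ and constructs sentences whose recurrence forces a given relation to be well-founded. Section \ref{sec:model} builds the ground models in which these sentences do recur. We close with a comparison of the two logics and some open problems.

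\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Languages and ground models}

We follow \cite{kremer09,kremersep}, but treat hypotheses as sets. A \emph{truth language} $\lang$ is a first-order language with identity. It has a recursive \emph{base vocabulary} of names, function symbols and predicates, a further unary predicate $\T$, and a \emph{quotation name} $\corn{\vphi}$ for each of its sentences $\vphi$. Sentences and quotation names are generated by simultaneous induction, and $\Sent$ is the set of sentences. Quotation names behave as unstructured constants. We say that $\vphi$ \emph{quotes} $\psi$ if $\corn{\psi}$ occurs in $\vphi$ outside all other quotation names. We fix an enumeration of $\Sent$, of order type $\omega$, in which each sentence comes after those it quotes.

A \emph{ground model} $M$ is a classical structure for all symbols other than $\T$, whose domain includes $\Sent$ and in which each $\corn{\vphi}$ denotes $\vphi$. A \emph{hypothesis} is a subset $h$ of the domain, and $(M,h)$ is the expansion of $M$ that interprets $\T$ by $h$. We write $h\vDash\vphi$ for $(M,h)\vDash\vphi$ when $M$ is understood. Inside formulae we use set notation such as $x\in\T$ or $\T=Z$ with its obvious first-order meaning.

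\subsection{Revision sequences}

The \emph{revision operator} of $M$ is
\[
\tau(h):=\{\vphi\in\Sent\sth (M,h)\vDash\vphi\}.
\]
For a limit ordinal $\lambda$, a hypothesis $h$ \emph{coheres} with $(h_\alpha)_{\alpha<\lambda}$ if each member of $h$ belongs to $h_\alpha$ for cofinally many $\alpha<\lambda$, and each non-member of $h$ is absent from $h_\alpha$ for cofinally many $\alpha<\lambda$. A \emph{revision sequence} is a sequence $(h_\alpha)_{\alpha\in\mrm{On}}$ in which $h_{\alpha+1}=\tau(h_\alpha)$ and each limit term coheres with its predecessors. A \emph{revision segment} is a sequence of ordinal length that obeys the same rules.

A sentence $\vphi$ is \emph{stably true} in a revision sequence if $\vphi\in h_\alpha$ for all large $\alpha$. It is \emph{nearly stably true} if, for all large $\alpha$, we have $\vphi\in h_{\alpha+n}$ for all but finitely many $n\in\omega$. A hypothesis $h$ is \emph{maximally consistent} if $h\cap\Sent$ is a maximal consistent set in the sense of first-order logic. Every value of $\tau$ is maximally consistent.

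\begin{dfn}
$\Vs$ (respectively, $\Vn$) is the set of sentences that are stably (respectively, nearly stably) true in every revision sequence of every ground model. $\Vc$ is the set of sentences that are stably true in every revision sequence of maximally consistent hypotheses, in every ground model.
\end{dfn}

\begin{lemma}\label{lem:basic}
Let $(h_\alpha)$ be a revision sequence.
\begin{enumerate}
\item If $\lambda$ is a limit, $\xi<\lambda$ and $x\in h_\lambda$, then $x\in h_{\beta+1}$ for some $\beta$ with $\xi<\beta<\lambda$.
\item $\vphi$ fails to be stably true iff $h_\alpha\nvDash\vphi$ for unboundedly many $\alpha$. In that case there are $\alpha<\beta$ with $h_\alpha=h_\beta\nvDash\vphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1): by coherence, the least $\alpha>\xi+1$ with $x\in h_\alpha$ is not a limit. For (2): if $h_\alpha\vDash\vphi$ for all $\alpha\geq\xi$, then $\vphi\in h_\alpha$ for all $\alpha>\xi$, by induction. If $h_\alpha\nvDash\vphi$, then $\vphi\notin h_{\alpha+1}$. The last claim holds because the hypotheses form a set.
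\end{proof}

\subsection{Coding vocabularies}

A rich language can simulate any finite vocabulary. The coding is standard, but we need to keep track of automorphisms.

\begin{lemma}\label{lem:coding}
Let $\lang$ be rich and let $\sigma$ be a finite relational vocabulary. There are formulae $\delta(x)$ and $\delta_P(\vec x)$, for $P\in\sigma$, in the base vocabulary, and there is a construction that turns each countably infinite $\sigma$-structure $\fN$ into a countable structure $\fN^+$ for the base vocabulary, such that:
\begin{enumerate}
\item the domain $N$ of $\fN$ is a subset of $\fN^+$ defined by $\delta$, and $\delta_P$ defines $P^{\fN}$;
\item every automorphism of $\fN$ extends to an automorphism of $\fN^+$;
\item if $\fN$ is definable in an elementary substructure $\fA$ of an expansion of $(H(\omega_1),\in)$, then the domain of $\fN^+$ and the interpretation of each symbol are definable in $\fA$.
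\end{enumerate}
\end{lemma}
\begin{proof}
By repeating arguments, assume that the predicates of $\sigma$ have distinct positive arities. Form a directed graph $E$ as follows. Put a loop on each element of $N$. For each tuple $(a_1,\dots,a_n)$ in one of the relations, add a path $v_1\to\dots\to v_n$ of new vertices, together with edges $v_i\to a_i$. Add two isolated vertices $*_0,*_1$. Then $N$ is the set of vertices with a loop. The $n$-ary relation is read off from the components of size $n$ of the graph of loopless vertices.

If $\lang$ has a predicate of arity at least two, let it express $E$ in its first two places. If it has such a function symbol $f$ instead, let $f(x,y,\dots)$ be $x$ when $E(x,y)$, and otherwise the first of $*_0,*_1$ that differs from $x$. In the remaining case, add the edges as new elements. Let two unary functions send each edge to its source and its target, and fix the vertices. In each case $E$ is uniformly definable. Let all other predicates be empty, and give all other names and function symbols the constant value $*_0$. The new elements can be taken to be tagged tuples from $N$, and (1)--(3) follow.
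\end{proof}

\section{The logic of nearly stable truth}\label{sec:nearly}

Fix a sentence $\vphi$ of an arbitrary truth language. Let $F$ be the least set that contains $\vphi$ and every sentence quoted by one of its members. This set is finite. A \emph{$\vphi$-cycle} is a non-empty sequence $\vec s=(s_0,\dots,s_{n-1})$ of distinct subsets of $F$ with $\vphi\notin s_1$, indices being read modulo $n$. There are finitely many $\vphi$-cycles. Let $P_0,\dots,P_{n-1}$ be new unary predicates, and let $\psi[P_i]$ result from $\psi$ by writing $P_i$ for $\T$ outside quotation names.

\begin{dfn}
The first-order theory $\Delta(\vec s\,)$ has the following axioms, for $i<n$:
\begin{enumerate}[(a)]
\item $\corn{\psi}\neq\corn{\chi}$, for distinct $\psi,\chi\in F$;
\item $P_i\corn{\psi}$ for $\psi\in s_i$, and $\neg P_i\corn{\psi}$ for $\psi\in F\setminus s_i$;
\item $\psi[P_i]$ for $\psi\in s_{i+1}$, and $\neg\psi[P_i]$ for $\psi\in F\setminus s_{i+1}$;
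\item for each $u\subseteq\{0,\dots,n-1\}$, axioms saying that the \emph{cell} $C_u:=\{x\sth \{i\sth P_i(x)\}=u\}$ is infinite.
\end{enumerate}
\end{dfn}

Axioms (b) and (c) say that $P_{i+1}$ is the revision of $P_i$ as far as $F$ is concerned. It turns out that (d) is all that the remaining sentences require.

\begin{thm}\label{thm:cycles}
The following are equivalent:
\begin{enumerate}
\item $\vphi\notin\Vn$;
\item $\vphi\notin\Vc$;
\item $\Delta(\vec s\,)$ is consistent for some $\vphi$-cycle $\vec s$;
\item there are a ground model with domain $\Sent$ and a hypothesis $h$ such that $h\nvDash\vphi$ and $\tau^n(h)=h$ for some $n$ with $1\leq n\leq 2^{|F|}$.
\end{enumerate}
\end{thm}

We separate the two main steps. For $s\subseteq F$, let $\chi_s$ be the conjunction of the members of $s$ and the negations of the members of $F\setminus s$. If $h$ is maximally consistent, then
\begin{equation}\label{eq:chi}
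\chi_s\in h\quad\text{iff}\quad h\cap F=s.
\end{equation}

\begin{lemma}\label{lem:extract}
Each of (1) and (2) implies (3).
\end{lemma}
\begin{proof}
Take a ground model $M$ and a revision sequence $(h_\alpha)$ witnessing the assumption. Form a directed multigraph whose vertices are the subsets of $F$. Each maximally consistent hypothesis $h$ is an edge from $h\cap F$ to $\tau(h)\cap F$. Call this edge \emph{bad} if $h\nvDash\vphi$. We claim that some bad edge lies on a closed walk.

Under (1), there is an $\alpha$ such that $h_{\alpha+m}$ is a bad edge for infinitely many $m\geq1$. Two of these, say for $m<m'$, have the same intersection with $F$. Then $h_{\alpha+m},\dots,h_{\alpha+m'-1}$ is the required walk.

Under (2), every $h_\gamma$ is an edge. By Lemma \ref{lem:basic} there are $\alpha<\beta$ such that $h_\alpha=h_\beta$ is bad. We show by induction on $\gamma>\alpha$ that there is a finite walk from $h_{\alpha+1}\cap F$ to $h_\gamma\cap F$. A successor step adds one edge. If $\gamma$ is a limit and $s=h_\gamma\cap F$, then $\chi_s\in h_\gamma$. By coherence and \eqref{eq:chi}, $h_\xi\cap F=s$ for some $\xi$ with $\alpha<\xi<\gamma$, and the induction hypothesis applies. The case $\gamma=\beta$ proves the claim.

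Follow the bad edge by a shortest walk back to its source. This gives edges $k_0,\dots,k_{n-1}$ whose sources $s_i=k_i\cap F$ form a $\vphi$-cycle. Expand $M$ by interpreting $P_i$ as $k_i$. Then (a)--(c) hold. By \eqref{eq:chi}, the sentence $\bigvee_{i\in u}\chi_{s_i}$ lies in $C_u$, where the empty disjunction is a contradiction. So do its iterated double negations, and hence (d) holds.
\end{proof}

For the next step we distribute the sentences over a given structure. Turning an arbitrary first-order model into a model with genuine quotation names is also the task in the completeness proofs for fixed-point logics \cite{mkremer88,ku08}.

\begin{lemma}\label{lem:realize}
(3) implies (4).
\end{lemma}
\begin{proof}
Let $N$ be a countable model of $\Delta(\vec s\,)$ that interprets the whole base vocabulary, and enumerate each cell in order type $\omega$. We define an injection $\pi\colon\Sent\to N$, and let $\corn{\psi}$ denote $\pi(\psi)$. For $\psi\in F$, let $\pi(\psi)$ be the value that $\corn{\psi}$ already has. Treat the other sentences in the order of our fixed enumeration. When we come to $\psi$, all its quotation names have values, so we can set
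\[
u(\psi):=\{i+1 \bmod n\sth i<n\text{ and } N\vDash\psi[P_i]\}.
\]
Let $\pi(\psi)$ be the first element of $C_{u(\psi)}$ not yet used. Then
\begin{equation}\label{eq:place}
\pi(\psi)\in P_{i+1}\quad\text{iff}\quad N\vDash\psi[P_i]
\end{equation}
for every sentence $\psi$; for $\psi\in F$ this follows from (b) and (c).

For each $i$, a conjunction of literals $\T\corn{\psi}$ and $\neg\T\corn{\psi}$ says that $\T\cap F=s_i$. By (b), and since the $s_i$ are distinct, it holds when $\T$ is read as $P_j$ just in case $j=i$. Taking disjunctions and double negations, we see that each $u$ equals $u(\psi)$ for infinitely many $\psi$. So every cell is exhausted, and $\pi$ is a bijection. Identify each $\psi$ with $\pi(\psi)$. We obtain a ground model in which $\tau(P_i)=P_{i+1}$ by \eqref{eq:place}, and $P_0\nvDash\vphi$ by (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
It remains to derive (1) and (2) from (4). Put $h_{\lambda+m}:=\tau^m(h)$ whenever $\lambda$ is zero or a limit and $m\in\omega$. Since $h$ occurs cofinally below each limit, this is a revision sequence. Its terms are values of $\tau$, and so are maximally consistent. Finally, $\vphi\notin h_{\lambda+nm+1}$ for all $\lambda$ and $m$.
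\end{proof}

\begin{corollary}\label{cor:re}
For every truth language, $\Vn=\Vc$, and this set is recursively enumerable. If the language is rich, it is $\Sigma^0_1$-complete.
\end{corollary}
\begin{proof}
By the theorem, $\vphi\in\Vn$ iff each of finitely many recursive theories, computed from $\vphi$, is inconsistent. For hardness, recall that validity is $\Sigma^0_1$-complete for sentences $\psi$ with one binary predicate and no identity \cite{bgg97}. Let $\psi'$ be the translation of $\psi$ by Lemma \ref{lem:coding}, with quantifiers restricted to $\delta$. If $\psi$ is valid, then $\exists x\,\delta(x)\to\psi'$ is in $\Vn$. Otherwise $\psi$ has a countably infinite countermodel $\fN$. Any bijection between $\fN^+$ and $\Sent$ then gives a ground model in which $\exists x\,\delta(x)\to\psi'$ is false under every hypothesis.
\end{proof}

\section{The logic of stable truth}\label{sec:stable}

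This section and the next are devoted to the second half of Kremer's question.

\begin{thm}\label{thm:stable}
For every rich truth language, $\Vs$ is $\Pi^1_2$-complete under many-one reductions.
\end{thm}

\subsection{The upper bound}

The upper bound comes from the reduction to countable revision segments used by Antonelli \cite{antonelli94}, who follows McGee. We include the short argument.

\begin{lemma}\label{lem:upper}
For every truth language, $\Vs$ is $\Pi^1_2$.
\end{lemma}
\begin{proof}
We claim that $\vphi\notin\Vs$ iff some countable ground model has a revision segment $(h_\alpha)_{\alpha\leq\theta}$, with $0<\theta<\omega_1$, such that $h_0=h_\theta\nvDash\vphi$. If $\vphi\notin\Vs$, Lemma \ref{lem:basic} provides a model and a segment, possibly uncountable. Put them in a countable elementary substructure of a large enough $H(\kappa)$ and take its transitive collapse. We regard sentences as hereditarily finite sets, so the collapse fixes them. Satisfaction and coherence are absolute, so the collapsed objects are as required.

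Conversely, given the segment, put $h'_{\theta\cdot\xi+\alpha}:=h_\alpha$ for all $\xi$ and all $\alpha<\theta$. When $\xi$ is a limit, $h_0$ occurs cofinally below $\theta\cdot\xi$ and so coheres there. At all other stages the rules are inherited from the segment. So this is a revision sequence in which $\vphi$ is not stably true.

The condition in the claim says that some real codes a model, a linear order, a family of hypotheses and their satisfaction relations, subject to arithmetical requirements and to the $\Pi^1_1$ requirement that the order be a well-order. It is therefore $\Sigma^1_2$.
\end{proof}

\subsection{The reduction}\label{subsec:reduction}

From now on $\lang$ is rich. Fix a complete $\Sigma^1_2$ set $S\subseteq\omega$. By the tree normal form for $\Pi^1_1$ relations \cite[Ch.~16]{rogers67}, there is a $\Sigma^0_1$ formula $\rho(e,m,j)$, in the language of arithmetic with an extra unary predicate $U$, such that
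\begin{equation}\label{eq:normal}
e\in S\quad\text{iff}\quad\{(m,j)\sth(\mathbb{N},U)\vDash\rho(e,m,j)\}\text{ is well-founded for some }U\subseteq\omega.
\end{equation}
We shall compute from $e$ a sentence $\Goal_e$ such that $e\in S$ iff $\neg\Goal_e\notin\Vs$.

We use a finite vocabulary $\sigma$ consisting of:
\begin{itemize}
\item a unary predicate $\Num$ (`number'), and symbols $0,1,+,\times,<,U$;
\item a unary predicate $Q$ and a unary function $q\mapsto\bar q$;
\item two ternary functions $w_0,w_1$;
\item a unary predicate $Z$, a ternary predicate $R$, and constants $g,l$;
\item two further unary and three further binary predicates, used only in Section \ref{sec:model}.
\end{itemize}
Functions and constants are represented by their graphs. Every symbol of $\sigma$ abbreviates the $\lang$-formula assigned to it by Lemma \ref{lem:coding}. In the formulae below, $j,k,m$ range over $\Num$, $q$ ranges over $Q$, and $i$ is $0$ or $1$.

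Let $\mrm{Ax}$ be a sentence saying the following: $\Num$ is a model of the finite theory $\mrm{PA}^-$ of \cite{kaye91}; $Q$ is non-empty and $q\mapsto\bar q$ is an involution of $Q$ without fixed points; $w_0,w_1$ are functions defined on $\Num\times\Num\times Q$; and $g,l$ exist and are unique. In a model of $\mrm{Ax}$, the standard numbers form an initial segment of $\Num$, and each of them is definable. Write $m\prec j$ for $\rho(e,m,j)$ relativized to $\Num$.

A \emph{transversal} is a set $H\subseteq Q$ that contains exactly one of $q,\bar q$ for each $q$. The \emph{markers} are the members of $\Num$, the members of $Q$, and the values $w_i(m,k,q)$. The following sets are called \emph{tokens}, where $j\in\Num$ and $H$ is a transversal:
\begin{align*}
X_\ibase&:=Z,\qquad X_\igate:=Z\cup\Num,\qquad X_\iend:=Z\cup\{x\sth x\text{ is a marker}\},\\
X(j,H)&:=Z\cup\{m\sth m<j\}\cup H\cup\{w_i(m,k,q)\sth i<2,\ m\prec j,\ k\in\Num,\ q\in H\}.
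\end{align*}
Let $\Lambda$ be the sentence $\neg\T(l)$, and define
\begin{align*}
\Lim&:=\neg\T\corn{\Lambda}\wedge\neg\T\corn{\neg\Lambda},&\Base&:=\Lim\wedge\T=X_\ibase,\\
\Gate&:=\Lim\wedge\T=X_\igate,&\Last&:=\Lim\wedge\T=X_\iend.
\end{align*}
Let $\Lev(j)$ be the formula
\[
\Lim\wedge\Num(j)\wedge(\T\cap Q\text{ is a transversal})\wedge\T=X(j,\T\cap Q).
\]
Every value of $\tau$ contains $\Lambda$ or $\neg\Lambda$. So $\Lim$, and with it each of these formulae, is false at all successor stages.

\begin{dfn}
$\Inv$ is the sentence saying that either $\Lim$ holds or all of the following hold:
\begin{enumerate}
\item[$\mrm{I1}$] If $\T\corn{\Base}$, then $\T\cap\Num=\varnothing$, $\T\cap Q$ is a transversal, and $w_i(m,k,q)\in\T$ always implies $q\in\T$.
\item[$\mrm{I2}$] If $\neg\T\corn{\Base}$ and $\T\cap Q\neq\varnothing$, then $\T\corn{\Gate}$.
\item[$\mrm{I3}$] If $\neg\T\corn{\Base}$ and $m\in\T\cap\Num$, then $\T\cap\Num=\{m\}$, $\T\corn{\exists j\,\Lev(j)}$, and $\forall x\,(x\in\T\to\exists k\,R(m,k,x))$.
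\item[$\mrm{I4}$] If $\neg\T\corn{\Base}$ and $w_i(m,k,q)\in\T$, then $w_{1-i}(m,k,q)\notin\T$ and $\forall x\,(R(m,k,x)\to x\in\T)$.
\end{enumerate}
Finally, we put
\[
\Gamma:=\T(g)\wedge\Inv,\qquad\Goal_e:=\mrm{Ax}\wedge g=\corn{\Gamma}\wedge\T(g)\wedge\Last.
\]
\end{dfn}

The idea is this. A token can occur only after its markers have occurred at successor stages. We would like the markers $w_i(m,k,q)$ to certify that a token of level $m$ has occurred, so that levels can be reached only in the order given by $\prec$. The obstacle is that no formula can say which sentences these markers are. However, the actual sentence $\Lev(m)$ lies somewhere in the domain, and so it falls under the quantifiers $\forall x$ in $\mrm{I3}$ and $\mrm{I4}$. To exploit this, we must first match the number $m$ with the level $m$. This happens before $X_\igate$ is reached, when only one transversal is available and a counting argument applies.

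\subsection{From recurrence to well-foundedness}

\begin{prop}\label{prop:sound}
If $\neg\Goal_e\notin\Vs$, then $e\in S$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:basic}, there are a ground model, a revision sequence and ordinals $0<\alpha_0<\alpha_1$ such that $\Goal_e$ holds at $h_{\alpha_0}$ and $h_{\alpha_1}$. Both ordinals are limits. Since $g$ denotes $\Gamma$, once $\Gamma$ is absent from a term of the sequence it is absent from all later terms. But $\Gamma\in h_{\alpha_1}$. Hence $h_\alpha\vDash\Inv$ for all $\alpha<\alpha_1$.

In this proof, a \emph{stage} is an ordinal $\beta$ with $\alpha_0<\beta<\alpha_1$. For each stage $\beta$, the conditions $\mrm{I1}$--$\mrm{I4}$ hold at $h_{\beta+1}$. We call $\beta$ a \emph{base stage}, a \emph{gate stage} or a \emph{stage of level $j$} if $h_\beta$ satisfies $\Base$, $\Gate$ or $\Lev(j)$. All such stages are limits. We use Lemma \ref{lem:basic}(1), with $\xi=\alpha_0$, without further mention.

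Put $G:=\tau(Z)\cap Q$. If $\beta$ is a base stage, then $h_{\beta+1}=\tau(Z)$. In that case $\mrm{I1}$ shows that $G$ is a transversal, that $h_{\beta+1}$ contains no number, and that $h_{\beta+1}$ contains $q$ or $w_i(m,k,q)$ only if $q\in G$.

\smallskip
\emph{Claim 1: there is a gate stage.} Take $q\in Q$. Both $q$ and $\bar q$ are in $h_{\alpha_1}$, so there are stages $\beta,\beta'$ with $q\in h_{\beta+1}$ and $\bar q\in h_{\beta'+1}$. They cannot both be base stages. By $\mrm{I2}$, one of them is a gate stage. Let $\gamma$ be the least gate stage.

\smallskip
\emph{Claim 2: if $\beta<\gamma$ is a stage of level $j$, then $G$ is a transversal and $h_\beta=X(j,G)$.} The set $H=h_\beta\cap Q$ is a transversal, and so is non-empty. Each $q\in H$ belongs to $h_{\beta'+1}$ for some stage $\beta'<\beta$. As $\beta'$ is not a gate stage, it is a base stage by $\mrm{I2}$. So $G$ is a transversal that includes $H$, and $G=H$.

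\smallskip
\emph{Claim 3: for each standard $m$ there is a stage $\beta<\gamma$ of level $m$ with $m\in h_{\beta+1}$.} We use induction on $m$. Since $m\in h_\gamma$, there is a least stage $\beta$ with $m\in h_{\beta+1}$, and $\beta<\gamma$. It is not a base stage. By $\mrm{I3}$ it has some level $j$, and $h_\beta=X(j,G)$ by Claim 2. If $m<j$, then $m\in h_\beta$, which contradicts the minimality of $\beta$. If $j<m$, then $j$ is standard. The induction hypothesis and Claim 2 then give $j\in\tau(X(j,G))=h_{\beta+1}$. So $h_{\beta+1}$ contains two numbers, contrary to $\mrm{I3}$. Hence $j=m$.

\smallskip
In particular, $G$ is a transversal. Call a stage $\beta$ of some level \emph{late} if $h_\beta\cap Q\neq G$.

\smallskip
\emph{Claim 4: let $m$ be standard, $q\in Q\setminus G$, and $\lambda\in(\alpha_0,\alpha_1]$ a limit. If $w_i(m,k,q)\in h_\lambda$ for all $i$ and $k$, then there is a late stage of level $m$ below $\lambda$.} Let $\psi$ be the sentence $\Lev(m)$, written with the definition of the number $m$. For the stage $\beta$ of Claim 3, both $m$ and $\psi$ belong to $h_{\beta+1}$. So, by $\mrm{I3}$, $R(m,k,\psi)$ holds for some $k\in\Num$. For $i=0,1$, choose a stage $\beta_i<\lambda$ with $w_i(m,k,q)\in h_{\beta_i+1}$. Neither is a base stage, because $q\notin G$. By $\mrm{I4}$, $\psi\in h_{\beta_i+1}$, so both stages have level $m$. Also by $\mrm{I4}$, $h_{\beta_0+1}\neq h_{\beta_1+1}$, and so $h_{\beta_0}\neq h_{\beta_1}$. At most one of these two hypotheses is $X(m,G)$. Hence one of the two stages is late.

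\smallskip
By Claim 4 with $\lambda=\alpha_1$, for each standard $m$ there is a least late stage $r(m)$ of level $m$. Suppose that $m\prec j$, with $m$ and $j$ standard. Then $h_{r(j)}=X(j,H)$ for a transversal $H\neq G$, and we can choose $q\in H\setminus G$. Claim 4 with $\lambda=r(j)$ gives $r(m)<r(j)$. So $\prec$ is well-founded on the standard numbers.

Let $U_0$ be the set of standard members of $U$. Since $\rho$ is $\Sigma^0_1$ and the standard numbers form an initial segment, $(\mathbb{N},U_0)\vDash\rho(e,m,j)$ implies $m\prec j$. By \eqref{eq:normal}, $e\in S$.
\end{proof}

\section{From well-foundedness to recurrence}\label{sec:model}

We now establish the converse of Proposition \ref{prop:sound}.

\begin{prop}\label{prop:complete}
If $e\in S$, then $\neg\Goal_e\notin\Vs$.
\end{prop}

Fix $U\subseteq\omega$ for which the relation $\prec$ defined by $\rho(e,\cdot,\cdot)$ in $(\mathbb{N},U)$ is well-founded. We need a ground model in which $Z$ and $R$ correctly describe how sentences behave under revision, including sentences that mention $Z$ and $R$. To avoid a circle, we first build a structure with room for every relevant behaviour, and only afterwards decide which element is which sentence.

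\subsection{The structure}

Let $\lhd$ be a well-order of $H(\omega_1)$. Let $\fA$, with domain $A$, consist of the elements of $(H(\omega_1),\in,\lhd,U)$ that are definable without parameters. Since $\lhd$ provides Skolem functions, $\fA$ is a countable elementary substructure. Hence it is transitive, and each of its elements is definable in it without parameters. By elementarity, every set of hereditarily finite sets that is definable in $\fA$ belongs to $A$.

Let $\Phi$ be the set of those $a\in2^\omega$ that are eventually $0$, coded by their finite supports. Let $(s_k)_{k\in\omega}$ be a recursive enumeration of the finite binary strings. We shall use tokens indexed by
\[
I:=\{\ibase,\igate,\iend\}\cup(\omega\times\Phi).
\]
For $m\in\omega$ and a binary string $s$, put $[m,s]:=\{(m,a)\in I\sth a\text{ extends }s\}$.

\begin{dfn}
A \emph{pattern} is a set $p\subseteq I$, with $p\in A$, for which there is an $n$ such that membership of $(j,a)$ in $p$ depends only on $j$ and $a{\restriction}n$. Such an $n$ is a \emph{modulus} of $p$. A \emph{code} is a pair $(p,z)$, where $p$ is a pattern and $z\in\{0,1\}$. The set of codes is $C$.
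\end{dfn}

The domain of the $\sigma$-structure $\fN$ is the disjoint union of the following parts.
\begin{itemize}
\item $\Num=\omega$, with its usual arithmetic and with $U$.
\item $Q=\{q_{n,i}\sth n\in\omega,\ i<2\}$, where the involution exchanges $q_{n,0}$ and $q_{n,1}$.
\item Distinct elements $w_i(m,k,q)$, for $i<2$, $m,k\in\omega$ and $q\in Q$.
\item Two elements $g$ and $l$.
\item $C\times\omega$. We call $\{c\}\times\omega$ the \emph{fibre} of $c$.
\item A copy of $A$. The five extra predicates of $\sigma$ give its domain, its relations $\in,\lhd,U$, and the natural bijection between its finite ordinals and $\Num$.
\end{itemize}
The last part ensures that every subset of $\omega$ in $A$ is definable in $\fN$, as a subset of $\Num$, without parameters.

For $a\in\Phi$ let $H_a:=\{q_{n,a(n)}\sth n\in\omega\}$. Let $G:=H_{\mathbf 0}$, where $\mathbf 0$ is the zero sequence. Assign a pattern $p(x)$ to each element $x$ outside the copy of $A$. Writing $b(q)$ for $\{\ibase\}$ if $q\in G$ and for $\varnothing$ otherwise, we put
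\begin{align*}
p(m)&:=\{m\}\times\Phi,&p(q)&:=\{\igate\}\cup b(q),\\
p(w_i(m,k,q))&:=[m,s_k{}^\frown i]\cup b(q),&p(g)&:=p(l):=I.
\end{align*}
If $x$ is in the fibre of $(p,z)$, then $p(x):=p$. Now let $Z$ consist of $g$ and the fibres of all codes $(p,1)$, and let
\[
R(m,k,x)\quad\text{iff}\quad p(x)\text{ is defined and }[m,s_k]\subseteq p(x).
\]
This completes $\fN$. Note that $G$ and the function $p$ are not part of the structure. We pass to $\fN^+$, which satisfies $\mrm{Ax}$, and write $X_{(j,a)}:=X(j,H_a)$. Thus a token $X_t$ is defined for each $t\in I$. With the disjoint union formed by tagging, $\fN^+$ and the family $(X_t)_{t\in I}$ are definable in $\fA$.

Two kinds of automorphism of $\fN$ will be used, and both extend to $\fN^+$. First, we may permute each fibre arbitrarily. Second, for any set of numbers $n$, we may exchange $q_{n,0}$ with $q_{n,1}$, acting in the same way on the last argument of the elements $w_i(m,k,q)$. We call these maps \emph{flips}. A flip preserves $R$ because it changes $p(x)$ at most at the index $\ibase$.

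\begin{lemma}\label{lem:pattern}
Let $\vphi$ be a sentence whose quotation names have been given values in $\fN$. Then $p_\vphi:=\{t\in I\sth(\fN^+,X_t)\vDash\vphi\}$ is a pattern.
\end{lemma}
\begin{proof}
The set $p_\vphi$ is definable in $\fA$, so it belongs to $A$. Choose $n$ so large that flips at positions $\geq n$ fix the values of the quotation names in $\vphi$. If $a{\restriction}n=a'{\restriction}n$, then the flip at the positions where $a$ and $a'$ differ fixes these values and maps $X_{(j,a)}$ onto $X_{(j,a')}$. So $n$ is a modulus.
\end{proof}

\subsection{Placing the sentences}

We choose a sentence $\mu_x$ for each marker $x$. First, let $\mu_q$ be $\Gate\vee\Base$ if $q\in G$, and $\Gate$ otherwise. For a binary string $s$, put
\[
\Cyl_s:=\bigwedge_{n<|s|}\T\corn{\mu_{q_{n,s(n)}}},
\]
the empty conjunction being a tautology. Let $\mu_m$ be $\Lev(m)$. For $x=w_i(m,k,q)$, let $\mu_x$ be $\Lev(m)\wedge\Cyl_{s_k{}^\frown i}$, disjoined with $\Base$ if $q\in G$. In making each of these choices we prefix a positive number of double negations, so that the sentences $\mu_x$ differ from each other and from $\Lambda$ and $\neg\Lambda$. Every $\mu_x$ logically implies $\Lim$.

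Call $\Gamma$, $\Lambda$ and the $\mu_x$ \emph{special}, and all other sentences \emph{ordinary}. Atomic sentences, disjunctions, $\Lim$ and $\neg\Lambda$ are ordinary. Call a set $Y$ \emph{mixed} if $g\in Y\subseteq\{g,l\}\cup(C\times\omega)$ and $Y$ splits every fibre into two infinite parts.

We now define an injection $\pi\colon\Sent\to\fN$, and interpret $\corn{\vphi}$ by $\pi(\vphi)$. At the same time we define sets $K_0,K_1\subseteq\Sent$, which will describe the late even and the late odd revisions of a token. For special sentences, put
\[
\pi(\Gamma):=g,\qquad\pi(\Lambda):=l,\qquad\pi(\mu_x):=x.
\]
Put $\Gamma$ in both $K_0$ and $K_1$, put $\Lambda$ in $K_1$ only, and put $\mu_x$ in neither.

Proceed along the fixed enumeration of $\Sent$. When we come to $\vphi$, the sentences it quotes have been treated, so the pattern $p_\vphi$ is defined. For $i<2$, choose a mixed $Y$ such that
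\begin{equation}\label{eq:agree}
\pi(\psi)\in Y\text{ iff }\psi\in K_i,\qquad\text{for $\psi=\Lambda$ and for each $\psi$ quoted by $\vphi$.}
\end{equation}
Such sets exist. Any two of them are related by a permutation of each fibre that fixes the values of the quotation names in $\vphi$. So the truth value $v_i(\vphi)\in\{0,1\}$ of $\vphi$ in $(\fN^+,Y)$ does not depend on $Y$. The \emph{code of $\vphi$} is
\[
\bigl(p_\vphi,\ \min(v_0(\vphi),v_1(\vphi))\bigr).
\]
If $\vphi$ is ordinary, let $\pi(\vphi)$ be the first unused element of the fibre of its code, and put $\vphi\in K_{1-i}$ iff $v_i(\vphi)=1$. This completes the recursion.

A single $Y$ can satisfy \eqref{eq:agree} for finitely many sentences at once. Hence $v_0$ and $v_1$ respect the connectives and logical consequence. We also note that
\begin{equation}\label{eq:pad}
\vphi\vee\vphi,\ \ \vphi\vee\vphi\vee\vphi,\ \dots\quad\text{are ordinary and have the same code as $\vphi$.}
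\end{equation}

\begin{lemma}\label{lem:onto}
Every token $X_t$ satisfies $\Lim$, and $v_0(\Lim)=v_1(\Lim)=0$. The range of $\pi$ consists of $g$, $l$, the markers, and all of $C\times\omega$.
\end{lemma}
\begin{proof}
By \eqref{eq:agree}, $v_i(\neg\Lambda)=i$. So $\neg\Lambda\in K_0\setminus K_1$, and $\pi(\neg\Lambda)$ lies in a fibre outside $Z$. No token contains this element or $l$, so tokens satisfy $\Lim$. Each $K_i$ contains $\Lambda$ or $\neg\Lambda$, so $v_i(\Lim)=0$.

Distinct tokens differ on $\Num\cup Q$. Hence, among the $X_t$, the formulae $\Base$, $\Gate$, $\Last$ and $\Lev(j)$ hold exactly at the tokens they are meant to describe. Moreover, $\Cyl_s$ holds at $X_{(j,a)}$ iff $a$ extends $s$.

Let $p$ be a pattern with modulus $n$. For each string $s$ of length $n$, the set $J_s:=\{j\sth[j,s]\subseteq p\}$ belongs to $A$, and so it is definable without parameters. Let $\psi_p$ be the disjunction of the sentences
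\[
\exists j\,(j\in J_s\wedge\Lev(j))\wedge\Cyl_s\qquad(|s|=n)
\]
and of those among $\Base,\Gate,\Last$ whose index lies in $p$. Then $\psi_p$ holds at $X_t$ iff $t\in p$. It implies $\Lim$, so $v_0(\psi_p)=v_1(\psi_p)=0$. Thus $\psi_p$ has code $(p,0)$, and $\neg\psi_{I\setminus p}$ has code $(p,1)$. By \eqref{eq:pad}, each fibre receives infinitely many sentences, and is therefore exhausted.
\end{proof}

Identify each sentence $\vphi$ with $\pi(\vphi)$, and take the other elements of $\fN^+$ to be non-sentences. The result is a ground model $M$ in which $g=\Gamma$ and $l=\Lambda$. Since $g\in Z$, we have $(M,X_\iend)\vDash\Goal_e$.

\subsection{Revising a token}

The \emph{block} of an index $t\in I$ is the sequence $(\tau^n(X_t))_{n\in\omega}$. Part (4) of the next lemma is proved by induction on quotation, in the manner of Gupta's convergence argument for languages with quotation names \cite{gupta82}.

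\begin{lemma}\label{lem:block}
Let $t\in I$ and $Y_n:=\tau^n(X_t)$.
\begin{enumerate}
\item $Y_1=\{x\in\Sent\sth t\in p(x)\}$.
\item $\Gamma\in Y_n$ for all $n$.
\item $Y_n$ is mixed for all $n\geq2$.
\item An element belongs to $Y_n$ for all large $n$ iff it belongs to $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1): an ordinary $\vphi$ has $p(\vphi)=p_\vphi$ by construction. Each $\mu_x$ was chosen to hold at exactly the tokens with index in $p(x)$. The sentences $\Lambda$ and $\Gamma$ hold at every token, since tokens omit $l$, contain $g$ and satisfy $\Lim$.

For (2): as $\Gamma\in Y_0$, it is enough to show that $Y_n\vDash\Inv$ for all $n$. For $n=0$ this follows from $\Lim$. For $n\geq2$, the sentence $\Lim$ fails at $Y_{n-1}$. So $Y_n$ contains neither $\Base$ nor any marker, and $\mrm{I1}$--$\mrm{I4}$ hold vacuously. For $n=1$, note that $\Base\in Y_1$ iff $t=\ibase$, and use (1).
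\begin{itemize}
\item If $t=\ibase$, the markers in $Y_1$ are the $q\in G$ and the $w_i(m,k,q)$ with $q\in G$. So $\mrm{I1}$ holds.
\item If $t=\igate$, the markers in $Y_1$ are the members of $Q$, and $\Gate\in Y_1$. So $\mrm{I2}$ holds.
\item If $t=\iend$, there are no markers in $Y_1$.
\item If $t=(j,a)$, the markers in $Y_1$ are $j$ and those $w_i(j,k,q)$ for which $a$ extends $s_k{}^\frown i$. Also $\exists j\,\Lev(j)$ belongs to $Y_1$. Given $x\in Y_1$, let $s_k$ be the restriction of $a$ to a modulus of $p(x)$. Then $R(j,k,x)$, and so $\mrm{I3}$ holds. Next suppose that $w_i(j,k,q)\in Y_1$. Then $a$ does not extend $s_k{}^\frown(1-i)$, so $w_{1-i}(j,k,q)\notin Y_1$. Moreover $t\in[j,s_k]$, so $R(j,k,x)$ implies $x\in Y_1$. This gives $\mrm{I4}$.
\end{itemize}
In each case the other conditions are vacuous.

For (3): we have seen that $Y_n$ is a set of sentences that contains $g$ and no marker. It remains to show that it splits each fibre. Put $\theta_0:=\Lim$ and $\theta_{r+1}:=\T\corn{\theta_r}$. These sentences are ordinary. By induction on $r$, we have $Y_r\vDash\theta_r$ and $v_0(\theta_r)=v_1(\theta_r)=0$. Let $\chi$ be $\neg\Lim\wedge\theta_{n-1}$. Then $Y_{n-1}\vDash\chi$, while $p_\chi=\varnothing$ and $v_0(\chi)=v_1(\chi)=0$. So, for any $\vphi$, the sentences $\vphi\vee\chi$ and $\vphi\wedge\neg\chi$ have the same code as $\vphi$. The first belongs to $Y_n$ and the second does not. Every code is the code of some $\vphi$, so the claim follows from \eqref{eq:pad}.

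For (4): we show, by induction along the enumeration of $\Sent$, that
\[
\vphi\in Y_n\quad\text{iff}\quad\vphi\in K_{n\bmod2},\qquad\text{for all large }n.
\]
For $\Gamma$ and the markers this follows from (2) and (3). The sentence $\Lambda$ is a Liar and is absent from $Y_0$, so it belongs to $Y_n$ iff $n$ is odd. Let $\vphi$ be ordinary. For large $n$, the set $Y_n$ is mixed, and by the induction hypothesis it satisfies \eqref{eq:agree} with $i=n\bmod2$. Hence $\vphi\in Y_{n+1}$ iff $v_i(\vphi)=1$ iff $\vphi\in K_{1-i}$. This finishes the induction. Finally, $K_0\cap K_1=Z$ by the definition of $\pi$.
\end{proof}

\subsection{The revision sequence}

Consider a non-empty well-ordered concatenation of blocks. By Lemma \ref{lem:block}(4), each member of $Z$ occurs cofinally in it, and each non-member of $Z$ is cofinally absent. Every token consists of $Z$ and some markers. Therefore:
\begin{itemize}
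\item[$(\star)$] $X_t$ coheres with a non-empty concatenation of blocks provided that each marker in $X_t$ occurs cofinally in it. In particular, $X_\ibase$ always coheres.
\end{itemize}
Call $t\in I$ \emph{reachable} if some revision segment is a concatenation of blocks that begins with the block of $\ibase$ and ends with the block of $t$. The index $\ibase$ is reachable.

\begin{lemma}\label{lem:reach}
Every index is reachable.
\end{lemma}
\begin{proof}
Say that $t'$ \emph{supplies} a marker $x$ if $x\in\tau(X_{t'})$, that is, if $t'\in p(x)$. We first show that $t$ is reachable whenever each marker in $X_t$ is supplied by a reachable index. As $I$ is countable, we can list the reachable indices as $t_0,t_1,\dots$, each occurring infinitely often. Concatenate segments witnessing the reachability of $t_0,t_1,\dots$. Each begins with $X_\ibase$, so by $(\star)$ the result is a revision segment. Every marker in $X_t$ occurs cofinally in it. By $(\star)$ again, we may append the block of $t$.

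We now apply this observation four times.
\begin{enumerate}
\item The indices $(j,\mathbf0)$ are reachable, by induction on $j$. Indeed, each $m<j$ is supplied by $(m,\mathbf0)$, and the other markers in $X(j,G)$ are supplied by $\ibase$.
\item The index $\igate$ is reachable, since each number $m$ is supplied by $(m,\mathbf0)$.
\item All indices $(j,a)$ are reachable, by induction on $j$ along the well-founded relation $\prec$. The numbers in $X_{(j,a)}$ are supplied as before, and $H_a$ is supplied by $\igate$. A marker $w_i(m,k,q)$ with $m\prec j$ is supplied by any index in $[m,s_k{}^\frown i]$, and these indices are reachable by the induction hypothesis.
\item Every marker is now supplied by a reachable index. So $\iend$ is reachable.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:complete}]
Take a segment witnessing that $\iend$ is reachable, and repeat it through all the ordinals. Each copy begins with $X_\ibase$, so by $(\star)$ we obtain a revision sequence. The hypothesis $X_\iend$ occurs in it unboundedly often and satisfies $\Goal_e$. By Lemma \ref{lem:basic}, $\neg\Goal_e$ is not stably true.
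\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
By Propositions \ref{prop:sound} and \ref{prop:complete}, the computable map $e\mapsto\neg\Goal_e$ reduces the complete $\Pi^1_2$ set $\omega\setminus S$ to $\Vs$. Lemma \ref{lem:upper} gives the upper bound.
\end{proof}

\section{Conclusion}\label{sec:conc}

Corollary \ref{cor:re} and Theorem \ref{thm:stable} answer \textsc{Kremer's question}: for every rich language, $\Vn$ is $\Sigma^0_1$-complete and $\Vs$ is $\Pi^1_2$-complete. The results bear on the choice between the revision theories in two ways.

\subsection*{Axiomatizability.}
A proponent of $\Tn$ or $\Tc$ has a complete proof procedure for the logic of truth: to establish $\vphi$, refute each of the finitely many theories $\Delta(\vec s\,)$ in first-order logic. No such procedure exists for $\Ts$. Nor would the $\omega$-rule help, since the theorems of a recursively presented system with that rule form a $\Pi^1_1$ set. The logic of $\Ts$ is as complex as the set of its validities over the standard model of arithmetic.

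\subsection*{The role of limit stages.}
The transfinite part of revision contributes nothing to $\Vn$. Indeed, $\vphi\in\Vn$ iff, for every ground model and every hypothesis $h$, we have $\vphi\in\tau^n(h)$ for all large finite $n$. The right-to-left direction is immediate from the definition. For the other, note that the first case of Lemma \ref{lem:extract} uses only a single sequence $(\tau^n(h))_{n\in\omega}$.

The complexity of $\Vs$, by contrast, is due to limit hypotheses that fail to be maximally consistent. A maximally consistent limit hypothesis agrees, on each finite set of sentences, with a single earlier hypothesis. An arbitrary one can collect its members from many different stages, and so can record that all of them have been passed. Excluding such hypotheses takes us from $\Vs$ to $\Vc$, and from $\Pi^1_2$ to $\Sigma^0_1$.

\section{Open problems}

Our lower bound for $\Vs$ covers the languages whose classical logic is undecidable. For the others we have only the upper bound of Lemma \ref{lem:upper}.

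\begin{op}
Is $\Vs$ decidable when the base vocabulary consists of names, unary predicates and at most one unary function symbol?
\end{op}

The construction of Section \ref{sec:model} uses the freedom of the Gupta--Belnap limit rule. Herzberger's rule \cite{herzberger82} instead keeps, at each limit, exactly the sentences that have stabilized as true.

\begin{op}
What is the complexity of stable truth in all ground models when only sequences obeying Herzberger's rule are admitted?
\end{op}

\end{document}
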